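\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dotimes}{\otimes\dots\otimes}

\begin{document}
\title{Two Commuting CP-semigroups Without a Dilation}
\author{Claude}
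\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of Ando's theorem for completely positive maps fails in continuous time. There are two commuting, continuous, one-parameter semigroups of normal unital completely positive maps on the hyperfinite $\mathrm{II}_\infty$ factor which have no simultaneous $*$-endomorphic dilation. No continuity or minimality is required of the dilation, and it may act on any von Neumann algebra. This answers a question of Shalit, who constructed dilations for strongly commuting pairs. The construction rests on a fact which Vernik used to build dilations in discrete time: flips between two commuting directions can be prescribed without any compatibility condition. We prescribe flips at countably many points of the plane, in such a way that a dilation would solve a recursion which has no measurable solution.
\end{abstract}
\maketitle

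\section{Introduction}

\subsection{Background}

Two commuting contractions on a Hilbert space have commuting unitary dilations, by Ando's theorem \cite{Ando}. Passing to continuous time changes nothing: S\l oci\'nski \cite{Slocinski} proved the same for two commuting strongly continuous contraction semigroups (see also \cite{Ptak}).

There is a parallel theory in which contractions are replaced by CP-maps, that is, normal, contractive, completely positive maps on a von Neumann algebra. Here one looks for a dilation by $*$-endomorphisms, called an E-dilation. Every one-parameter CP-semigroup has one, by the work of Bhat \cite{Bhat96}, Bhat and Skeide \cite{BhatSkeide}, and Muhly and Solel \cite{MuhlySolel}. So does every pair of commuting CP-maps, as shown by Bhat \cite{Bhat98} on $\mathcal{B}(H)$ and by Solel \cite{Solel} on every von Neumann algebra. Vernik \cite{Vernik} extended this to tuples commuting according to an acyclic graph. With three parameters there are counterexamples, in discrete and in continuous time \cite{ShalitSolel,ShalitSkeide}.

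The remaining case is the analogue of S\l oci\'nski's theorem. It was taken up by Shalit in \cite{Shalit08}.

\begin{question*}
Do every two commuting continuous one-parameter semigroups of unital CP-maps on a von Neumann algebra have a simultaneous E-dilation?
\end{question*}

Shalit gave a positive answer under a hypothesis called strong commutativity.

\begin{theorem}[Shalit \cite{Shalit08}]\label{shalit}
Two strongly commuting continuous semigroups of unital CP-maps, on a von Neumann algebra acting on a separable Hilbert space, have a simultaneous E-dilation.
\end{theorem}

In \cite{Shalit11} he removed the unitality assumption for the algebra $\mathcal{B}(H)$, again for strongly commuting pairs. To our knowledge the general question has remained open. We show in Theorem \ref{main} that the answer is negative. In particular, the word ``strongly'' cannot be deleted from Theorem \ref{shalit}.

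By Solel's theorem, the restriction of our two-parameter semigroup to $\frac1n\N^2$ has an E-dilation for every $n$. So, unlike the three-parameter examples mentioned above, the obstruction is invisible on each of these lattices. It involves infinitely many scales at once.

\subsection{Subproduct systems and flips}

A CP-semigroup has a subproduct system $X$, whose fibers satisfy $X_{st}\subseteq X_s\otimes X_t$ \cite{ShalitSolel}. If $s$ and $t$ commute, then $X_{st}$ sits in both $X_s\otimes X_t$ and $X_t\otimes X_s$, and this gives a partially defined flip between them. Building on \cite{Solel}, Vernik enlarges the fibers and completes these partial flips to unitaries. The heart of his argument is that when no three letters commute pairwise, any choice of flips is coherent: it gives a well defined map between the spaces attached to any two presentations of a word \cite[Section 3]{Vernik} (compare \cite{FowlerSims}).

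We use this freedom to produce an obstruction. In $\R_+^2$ the presentations of an element are the increasing paths leading to it, and a flip takes place when a path is moved across a point. There are only two directions, so flips placed at different points need not satisfy any relation. We can therefore lay out a network of flips in the plane almost at will. Our network consists of cells of all levels $n\geq0$, and each cell of level $n$ contains many cells of level $n+1$. The flip across a whole cell is only partially defined. A dilation completes it, and the completion is described by a number $h_n$. The network forces a relation between $h_n$ and $h_{n+1}$, which involves a random sign $y_{n+1}$. A symmetry forces $h_n$ to be independent of $y_1,\dots,y_n$. These requirements turn out to be contradictory.

Several other ingredients are borrowed. We obtain a CP-semigroup from a subproduct system through a direct integral version of the Fock representation of Shalit and Solel \cite{ShalitSolel}. The information we extract from a dilation is a part of its superproduct system, introduced by Shalit and Skeide \cite{ShalitSkeide}. Lemma \ref{switch} exploits the logarithmic growth of the triangular truncation of the Hilbert matrix \cite{KP}. The final contradiction is the mechanism behind Tsirelson's stochastic equation with no strong solution \cite{Tsirelson,Yor}.

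\subsection{Overview of the paper}

Section \ref{prelim} fixes notation and defines flip kernels, which are what remains of a system of unitary flips in an arbitrary dilation. In Section \ref{networks} we attach a subproduct system to every network, and describe a family of networks indexed by sequences of signs. Its design depends on a lemma about isometries of Hilbert spaces, which is proved in the appendix. In Section \ref{kernels} we show that this family has no invariant measurable choice of flip kernels. Section \ref{cp} turns the family into a single CP-semigroup, and shows that a dilation would provide such a choice.

\section{Preliminaries}\label{prelim}

Inner products are linear in the second variable. For a vector $\xi$ we write $\xi^*$ for the functional $\ip{\xi,\cdot}$.

\subsection{The ordered plane}

We identify $\R_+^2$ with the cone
\[
C=\{(r,\tau)\in\R^2:\tau\geq|r|\}
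\]
by $(s,t)\mapsto(t-s,s+t)$. For points of $\R^2$, we write $u\leq v$ if $v-u\in C$, and $u<v$ if $v-u$ is in the interior of $C$. The set $[u,v]=\{a:u\leq a\leq v\}$ is called a \emph{diamond}. We say that $a$ is \emph{left} of $z$, and $z$ is \emph{right} of $a$, if the two points are incomparable and $a$ has the smaller abscissa. This relation is transitive.

Let $\ell:\R\to\R$ have Lipschitz constant at most $\frac12$. Distinct points of its graph are incomparable, and if $u$ lies above the graph then so does every $v\geq u$. We say that the graph \emph{crosses} $[u,v]$ if $u$ lies below it and $v$ above it. It then meets $[u,v]$ in a nonempty arc.

\begin{obs}\label{side}
Let $z$ lie on the graph of $\ell$ and let $u\leq a\leq v$. If $a$ is left of $z$, then the graph meets $[u,a]\cup[a,v]$ only at points left of $z$. The same holds with ``right'' in place of ``left''.
\end{obs}

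Indeed, the other points of the graph are right of $a$ by transitivity, while all points of $[u,a]\cup[a,v]$ are comparable with $a$.

\subsection{CP-semigroups and their dilations}

A \emph{CP-semigroup} on a von Neumann algebra $\cM$, indexed by a submonoid of $C$, is a family of CP-maps with $\varphi_0=\mathrm{id}$ and $\varphi_s\circ\varphi_t=\varphi_{s+t}$. It is \emph{continuous} if $t\mapsto\varphi_t(x)$ is $\sigma$-weakly continuous for every $x$. A CP-semigroup indexed by $C$ is generated by the two commuting one-parameter semigroups on the edges of $C$.

\begin{definition}
An \emph{E-dilation} of $\varphi$ consists of a von Neumann algebra $\cR$, a projection $p\in\cR$ with $p\cR p=\cM$, and a semigroup $\theta$ of $*$-endomorphisms of $\cR$, with the same index set as $\varphi$, such that
\begin{equation}\label{dil}
p\theta_t(x)p=\varphi_t(pxp)\qquad\text{for all $x\in\cR$ and all $t$.}
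\end{equation}
\end{definition}

One usually asks that $\theta$ be normal and continuous, but we will need neither. If $\varphi$ is unital, it is enough to require (\ref{dil}) for $x\in\cM$, since this already gives $\theta_t(p)\geq p$.

\subsection{Subproduct systems and flip kernels}

It is convenient to index fibers by pairs of points, and to work with the adjoints of the product maps.

\begin{definition}
A \emph{subproduct system} over a set $\Lambda\subseteq\R^2$ consists of Hilbert spaces $X(u,v)$, for $u\leq v$ in $\Lambda$, and isometries
\[
\Delta_a:X(u,v)\to X(u,a)\otimes X(a,v)\qquad(a\in\Lambda\cap[u,v]),
\]
such that $(\Delta_a\otimes I)\Delta_{a'}=(I\otimes\Delta_{a'})\Delta_a$ for $a\leq a'$. We require that $X(u,u)=\CC$, and that $\Delta_u,\Delta_v$ are the obvious identifications.
\end{definition}

A \emph{chain} from $u$ to $v$ is a sequence $\pi=(u=a_0\leq\dots\leq a_k=v)$ in $\Lambda$. We put $X_\pi=X(a_0,a_1)\dotimes X(a_{k-1},a_k)$, and write $\pi\pi'$ for the concatenation of two chains.

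\begin{definition}
A \emph{flip kernel} for $X$ is a family of operators $f_{\sigma,\pi}:X_\pi\to X_\sigma$, one for each pair of chains with the same endpoints, with the following properties.
\begin{enumerate}
\item[(F1)] For all $u\leq v$ there are a Hilbert space $Z(u,v)$ and isometries $J_\pi:X_\pi\to Z(u,v)$, for the chains $\pi$ from $u$ to $v$, such that $f_{\sigma,\pi}=J_\sigma^*J_\pi$.
\item[(F2)] $f_{(u,a,v),(u,v)}=\Delta_a$.
\item[(F3)] $f_{\sigma\sigma',\pi\pi'}=f_{\sigma,\pi}\otimes f_{\sigma',\pi'}$, whenever $\sigma,\pi$ go from $u$ to $a$ and $\sigma',\pi'$ go from $a$ to $v$.
\end{enumerate}
\end{definition}

Suppose that $\sigma$ is obtained from $\pi$ by inserting a point $a$. Then $J_\sigma^*J_\pi$ is the isometry $I\otimes\Delta_a\otimes I$, and therefore
\begin{equation}\label{refine}
J_\pi=J_\sigma(I\otimes\Delta_a\otimes I).
\end{equation}

\section{Subproduct systems with prescribed flips}\label{networks}

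\subsection{Wires and bubbles}

\begin{definition}
A \emph{wire} $w$ consists of a function $\ell_w:\R\to\R$ with Lipschitz constant at most $\frac12$, a nonzero finite dimensional Hilbert space $V_w$, and subspaces $V_w(r)\subseteq V_w$ for $r\in\R$. We require $V_w(r)$ to be locally constant in $r$ outside a finite set. The points of the graph of $\ell_w$ at which it is not locally constant are the \emph{break points} of $w$.
\end{definition}

Geometric statements about $w$ refer to the graph of $\ell_w$. Different wires may intersect, or even have the same graph. If $w$ crosses $[u,v]$ we set
\[
V_w[u,v]=\bigcap\{V_w(r):(r,\ell_w(r))\in[u,v]\},
\]
and otherwise we set $V_w[u,v]=0$.

\begin{definition}\label{bubbledef}
A \emph{bubble} of radius $L>0$, centered at the origin, consists of a \emph{host} wire $w_0$, \emph{inner} wires $w_1,\dots,w_k$ with $k\geq2$, and unit vectors $b\in V_{w_0}$ and $\psi^-,\psi^+\in V_{w_1}\dotimes V_{w_k}$, such that:
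\begin{enumerate}
\item For $|r|\leq L$ we have $\ell_{w_0}(r)=0$ and $b\perp V_{w_0}(r)$. For $|r|$ slightly larger than $L$ we have $b\in V_{w_0}(r)$.
\item For $1\leq i\leq k$ and $|r|\geq L$ we have $\ell_{w_i}(r)=0$ and $V_{w_i}(r)=0$.
\item For $1\leq i\leq k$ and $|r|<L$ we have
\[
\ell_{w_i}(r)=-\frac{k-i}{4k}\min\{L,\,2(L-|r|)\},
\]
and $V_{w_i}(r)=V_{w_i}$ except on a compact subset of $(-\frac{L}{10k},\frac{L}{10k})$.
\end{enumerate}
The points $z^\pm=(\pm L,0)$ are the \emph{gates} of the bubble. Bubbles with other centers are obtained by translation.
\end{definition}

Thus the inner wires form nested trapezoids hanging from the two gates. The vector $b$ cannot travel along the host from one gate to the other. Instead, it will be identified with $\psi^-$ at $z^-$, and with $\psi^+$ at $z^+$. These identifications are the prescribed flips.

The \emph{outer side} of $z^-$ is the set of points left of it, and its \emph{inner side} is the set of points right of it. For $z^+$ the two are interchanged. Gates of different bubbles are regarded as different, even if they occupy the same point. The \emph{strip} of a gate $z$ is the open vertical strip centered at $z$ whose total width is the least horizontal distance from $z$ to another break point of one of $w_0,\dots,w_k$.

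\begin{definition}
A \emph{network} is a countable set of wires, together with a countable set of bubbles made from them, such that bubbles with the same host lie over disjoint closed intervals, and different bubbles have different sequences of inner wires.
\end{definition}

A gate is a break point of its host, so two gates with the same host have disjoint strips. Call a point \emph{generic} if it lies on no wire, and on no line of slope $\pm1$ through a break point. Almost every point is generic.

\subsection{The subproduct system of a network}

A \emph{word} is a finite sequence $(w_1,\dots,w_k)$ of wires with $\ell_{w_1}\leq\dots\leq\ell_{w_k}$. All our fibers will be subspaces of the separable Hilbert space
\[
\cH=\bigoplus_{\text{words}}V_{w_1}\dotimes V_{w_k}\ \oplus\ \bigoplus_{\text{gates }z}\CC e_z,
\]
where the $e_z$ are unit vectors. The empty word contributes a unit vector $\vac$. For generic $u\leq v$ put
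\[
X(u,v)=\bigoplus_{\text{words}}V_{w_1}[u,v]\dotimes V_{w_k}[u,v]\ \oplus\ \bigoplus_z\CC e_z,
\]
where the last sum is over the gates $z$ such that $u<z<v$ and $[u,v]$ lies in the strip of $z$.

For a generic point $a$ we define an isometry $\Delta_a$ from each summand of $\cH$ to $\cH\otimes\cH$. In a word, the wires which pass below $a$ form an initial segment $w_1,\dots,w_j$. We let $\Delta_a$ cut the word there, identifying $V_{w_1}\dotimes V_{w_k}$ with
\[
(V_{w_1}\dotimes V_{w_j})\otimes(V_{w_{j+1}}\dotimes V_{w_k})\subseteq\cH\otimes\cH.
\]
In particular $\Delta_a\vac=\vac\otimes\vac$. For a gate $z=z^\pm$ of a bubble, the vectors $b$ and $\psi^\pm$ belong to the words $(w_0)$ and $(w_1,\dots,w_k)$, and we define
\begin{equation}\label{gate}
\Delta_ae_z=
\begin{cases}
\vac\otimes e_z&\text{if }a<z,\\
e_z\otimes\vac&\text{if }z<a,\\
\Delta_ab&\text{if $a$ is on the outer side of $z$},\\
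\Delta_a\psi^\pm&\text{if $a$ is on the inner side of $z$}.
\end{cases}
\end{equation}
The next proposition is our version of the coherence of flips. No relation between the vectors at different gates is needed.

\begin{prop}\label{sps}
The spaces $X(u,v)$ and the maps $\Delta_a$ form a subproduct system over the generic points. If $x\in X(u,v)$ lies in a single summand of $\cH$, then $x\in X(u,v')$ for all generic $v'\geq v$ close enough to $v$, and $\Delta_vx=x\otimes\vac$.
\end{prop}

\begin{proof}
Let $u\leq a\leq v$ be generic. We first check that $\Delta_a$ maps each summand of $X(u,v)$ into $X(u,a)\otimes X(a,v)$. A wire $w$ crossing $[u,v]$ crosses exactly one of $[u,a]$ and $[a,v]$, and passing to that smaller diamond can only enlarge $V_w[u,v]$. This takes care of the words. Let $e_z\in X(u,v)$. The first two cases of (\ref{gate}) are clear. In the other two, the wires of the bubble all cross $[u,v]$. By Observation \ref{side}, they meet $[u,a]\cup[a,v]$ only on the same side of $z$ as $a$, and inside the strip. There the host carries $b$ if that side is the outer one, and the inner wires carry their full spaces if it is the inner one.

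Next we check that the images of different summands of $X(u,v)$ are orthogonal. Cutting preserves inner products on the sum of all the word summands of $\cH$, since a word can be recovered from its two pieces. Let $e_z\in X(u,v)$. If $a$ is comparable with $z$, then $\Delta_ae_z$ has $e_z$ as a tensor factor, and no other image involves $e_z$. Otherwise $\Delta_ae_z$ is obtained by cutting $b$ or $\psi^\pm$. Since $z\in[u,v]$, we have $b\perp V_{w_0}[u,v]$ and $V_{w_i}[u,v]=0$ for $i\geq1$. So $b$ and $\psi^\pm$ are orthogonal to the word summands of $X(u,v)$. If $z'$ is another gate with $e_{z'}\in X(u,v)$, then the strips of $z$ and $z'$ meet. Hence they have different hosts, and so also different words of inner wires. As a word of inner wires has length at least two, the four words involved are distinct. Thus $\Delta_a$ is an isometry on $X(u,v)$.

Now let $a\leq a'$. On a word, both $(\Delta_a\otimes I)\Delta_{a'}$ and $(I\otimes\Delta_{a'})\Delta_a$ cut at $a$ and at $a'$. Consider $e_z$. If $a$ and $a'$ are both comparable with $z$, both maps put $e_z$ in the same one of three places, and $\vac$ in the other two. Otherwise one of $a,a'$ lies on a side of $z$. The other cannot lie on the opposite side, since $a$ and $a'$ are comparable. A point smaller than $z$ lies below all the wires of the bubble, and a point larger than $z$ lies above them all. So both maps give $b$ cut at $a$ and $a'$ if the side is the outer one, and $\psi^\pm$ cut at $a$ and $a'$ if it is the inner one.

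For the last assertion, the conditions for $e_z\in X(u,v)$ are open. The boundary of $[u,v]$ contains no break point, so each space $V_w[u,v]$ is unchanged when $v$ is increased slightly. The identity $\Delta_vx=x\otimes\vac$ holds by definition.
\end{proof}

\subsection{A family of networks}\label{family}

Let $b_1,\dots,b_{N-1}$ be unit vectors in a Hilbert space $H$, and let $g\in\CC$. We call an operator $K$ on $H$ \emph{$g$-admissible} if $K=J_N^*J_1$ for some isometries $J_1,\dots,J_N$ from $H$ into a common Hilbert space, which satisfy
\begin{equation}\label{adm}
J_{j+1}x=J_jx\ \text{ for }x\perp b_j,\qquad\ip{J_{j+1}b_j,J_jb_j}=g\qquad(1\leq j<N).
\end{equation}
When $|g|<1$ these conditions are far from determining $K$. Nevertheless, we have the following.

\begin{lemma}\label{switch}
For every $\varepsilon\in(0,1)$ there are $\delta>0$, integers $N\geq2$ and $m\geq1$, unit vectors $b_1,\dots,b_{N-1}$ in $H=\CC^{N+1}$, and unit vectors $\nu^\pm\in\CC^N\otimes H$, with the following property. If $K_1,\dots,K_m$ are $g$-admissible, then the number
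\[
h=\prod_{i=1}^m\ip{\nu^+,(I\otimes K_i)\nu^-}
\]
satisfies:
\begin{enumerate}[(a)]
\item $|h|\geq1-\varepsilon$, whatever the value of $g$;
\item $|h-1|\leq\varepsilon$, if $|g|\geq1-\delta$ and $\operatorname{Re}g\leq0$;
\item $|h+1|\leq\varepsilon$, if $|g-1|\leq\delta$.
\end{enumerate}
\end{lemma}

The proof is a computation which is independent of the rest of the paper, and is given in the appendix.

Put $\varepsilon_0=\frac12$. Given $\varepsilon_n$, fix the data which the lemma provides for it, writing $\delta_n$ for $\delta$, and put $\varepsilon_{n+1}=\min\{\delta_n,\frac12\}$. Put also $L_0=1$. Given $L_n$, and with $N,m$ the integers fixed for $\varepsilon_n$, choose a rational $L_{n+1}>0$ and disjoint closed intervals
\[
I_1,\dots,I_{N-1}\subseteq\Big(-\frac{L_n}{20m},\frac{L_n}{20m}\Big),
\]
numbered from left to right, with rational midpoints and length $60L_{n+1}$.

Let $Y$ be the group of sequences $y=(y_1,y_2,\dots)$ of signs $\pm1$, with its Haar probability measure. Let $\Gamma_0$ be the subgroup of sequences with finitely many entries $-1$. For $\zeta\in\Gamma_0$, let $\zeta^{(n)}$ be obtained by resetting the first $n$ entries to $1$.

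Fix $y\in Y$. A \emph{cell} is a triple $(n,\zeta,c)$, with $n\geq0$, $\zeta=\zeta^{(n)}\in\Gamma_0$ and $c\in\Q^2$. Each cell contributes the following wires and bubbles. We describe them in coordinates centered at $c$, using the data fixed for $\varepsilon_n$.
\begin{enumerate}
\item A \emph{main wire}, with $\ell=0$ and $V=\CC$. It carries $\CC$ for $L_n<|r|<30L_n$, and $0$ elsewhere.
\item A \emph{large bubble} of radius $L_n$ centered at $c$. Its host is the main wire, with $b=1$, and it has $2m$ new inner wires. The odd numbered ones have $V=\CC^N$, and carry all of it for $|r|<L_n$. The even numbered ones have $V=H$. They carry $b_j^\perp$ on $I_j$, and $H$ on the rest of $(-L_n,L_n)$. We take $\psi^\pm=(\nu^\pm)^{\otimes m}$.
\item For each even numbered wire in (2) and each $j$, a \emph{small bubble} over $I_j$, with that wire as host and with $b=b_j$. Its radius is $30L_{n+1}$, and its center $c'$ lies in $\Q^2$. It has two inner wires. The first is a new wire, carrying $V=\CC$ everywhere between the gates. The second is the main wire of the cell $(n+1,\zeta^{(n+1)},c')$. We take
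\begin{equation}\label{sign}
\psi^-=-\zeta_{n+1}y_{n+1}\,(1\otimes1),\qquad\psi^+=1\otimes1.
\end{equation}
\end{enumerate}
Definition \ref{bubbledef} is satisfied for large bubbles by the choice of the $I_j$, and for small bubbles because $L_{n+1}<30L_{n+1}/20$. The first inner wire of a bubble is an inner wire of no other bubble. So the cells together form a network, and we denote its subproduct system by $X^y$. Since $y$ appears only in (\ref{sign}), the space $\cH$, the generic points and the fibers $X(u,v)$ do not depend on $y$. Only the maps $\Delta_a=\Delta_a^y$ do.

The group $\Gamma=\Gamma_0\times\Q^2$ acts on all these objects. An element $\gamma=(\beta,q)$ acts on $Y$, on the plane and on cells by
\[
\gamma y=\beta y,\qquad\gamma u=u+q,\qquad\gamma(n,\zeta,c)=(n,\beta^{(n)}\zeta,c+q).
\]
It permutes the wires and gates accordingly, and so acts unitarily on $\cH$ and on its tensor powers. It preserves the set of generic points and the products $\zeta_{n+1}y_{n+1}$. Therefore
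\begin{equation}\label{equiv}
\gamma X(u,v)=X(\gamma u,\gamma v),\qquad\Delta^{\gamma y}_{\gamma a}\,\gamma=\gamma\,\Delta^y_a.
\end{equation}

\section{Flip kernels of networks}\label{kernels}

\subsection{Moving vectors along wires}

Consider any network, a dense set $\Lambda$ of generic points, and a flip kernel for the subproduct system restricted to $\Lambda$.

Let $u,v\in\Lambda$, and let $u<a_1<\dots<a_k<v$, where $a_i$ lies on a wire $w_i$. Let $x\in V_{w_1}\dotimes V_{w_k}$. Suppose there are points $u_i,v_i\in\Lambda$ such that $u_i<a_i<v_i$, the sequence $\pi=(u,u_1,v_1,\dots,u_k,v_k,v)$ is a chain, and
\[
x\in V_{w_1}[u_1,v_1]\dotimes V_{w_k}[u_k,v_k].
\]
Regard $V_{w_i}[u_i,v_i]$ as the summand of $X(u_i,v_i)$ given by the word $(w_i)$, and place $\vac$ in the other factors of $X_\pi$. This makes $x$ a vector of $X_\pi$, and we define
\[
x[a_1,\dots,a_k]=J_\pi x\in Z(u,v).
\]
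By (\ref{refine}), shrinking the diamonds $[u_i,v_i]$ around the points $a_i$ does not change this vector. So it does not depend on their choice. The same diamonds can be used for nearby points on the wires, hence $x[a_1,\dots,a_k]$ \emph{is locally constant in $(a_1,\dots,a_k)$ where it is defined}. By (F3) and (\ref{refine}), the inner product of two such vectors is unchanged when $[u,v]$ is enlarged. We will always take $[u,v]$ large enough, without further mention.

Now take a bubble, which we center at the origin for convenience. Let $a_0^\pm$ be points of the host just outside the gates $z^\pm$. For $i\geq1$, let $a_i^\pm$ be the points of $w_i$ with abscissa $\pm\frac{L}{10k}$, and define an operator $K_{w_i}$ on $V_{w_i}$ by
\[
\ip{x',K_{w_i}x}=\ip{x'[a_i^+],x[a_i^-]}.
\]
If $w_i$ carries its full space everywhere between the gates, then $K_{w_i}=I$ by local constancy.

\begin{lemma}\label{bubble}
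For every bubble,
\[
\ip{b[a_0^+],b[a_0^-]}=\ip{\psi^+,(K_{w_1}\dotimes K_{w_k})\psi^-}.
\]
\end{lemma}

\begin{proof}
Let $z=z^\pm$. Choose $u'<z<v'$, with $u',v'\in\Lambda$ and $[u',v']$ in the strip of $z$, and put
\[
x=J_{(u,u',v',v)}(\vac\otimes e_z\otimes\vac).
\]
We refine this chain in two ways.

First take a point of the host in the interior of $[u',v']$, on the outer side of $z$. Insert the endpoints of a small diamond around it. By (\ref{refine}), (\ref{gate}) and local constancy, $x=b[a_0^\pm]$.

Next, for $|r|<L$, let $a_1(r)<\dots<a_k(r)$ be the points of the inner wires with abscissa $r$. For $r$ close to $\pm L$ they lie in the interior of $[u',v']$, on the inner side of $z$. Inserting small diamonds around them gives $x=\psi^\pm[a_1(r),\dots,a_k(r)]$. This vector stays defined, and hence constant, as $r$ moves to $\pm\frac{L}{10k}$. So
\[
b[a_0^\pm]=\psi^\pm[a_1^\pm,\dots,a_k^\pm].
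\]

The points $a_i^-$ and $a_i^+$ have the same height, and consecutive heights differ by $\frac{L}{4k}>2\cdot\frac{L}{10k}$. Hence, for $1\leq i<k$, there is a point of $\Lambda$ which is strictly larger than both $a_i^\pm$ and strictly smaller than both $a_{i+1}^\pm$. We may include these $k-1$ points in both of the chains which define the vectors $\psi^\pm[a_1^\pm,\dots,a_k^\pm]$. Then (F3) gives the formula.
\end{proof}

\subsection{Invariant families of flip kernels}

We return to the systems $X^y$ of Section \ref{family}.

\begin{definition}
An \emph{invariant family of flip kernels} consists of a coset $\Lambda=u_0+\Q^2$ of generic points, a $\Gamma_0$-invariant set $Y_0\subseteq Y$ of full measure, and a flip kernel $f^y$ for $X^y$ over $\Lambda$ for each $y\in Y_0$. We require each $f^y_{\sigma,\pi}$ to be weakly measurable in $y$, and
\[
f^{\gamma y}_{\gamma\sigma,\gamma\pi}\,\gamma=\gamma\,f^y_{\sigma,\pi}\qquad(\gamma\in\Gamma).
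\]
\end{definition}

\begin{theorem}\label{nokernel}
There is no invariant family of flip kernels.
\end{theorem}

\begin{proof}
Suppose there is one. For a cell $(n,\zeta,c)$ and $y\in Y_0$, let $h^y(n,\zeta,c)$ be the number $\ip{1[a_0^+],1[a_0^-]}$ for the large bubble of the cell. It is measurable in $y$, and invariance gives
\[
h^{\beta y}(n,\beta^{(n)}\zeta,c+q)=h^y(n,\zeta,c).
\]
Take $\zeta$ to be the identity element $1\in\Gamma_0$. Then $h_n(y):=h^y(n,1,c)$ does not depend on $c$, and does not depend on $y_1,\dots,y_n$.

Fix $n$ and $y$, and consider a cell $(n,1,c)$. In each of its small bubbles, the operator of the first inner wire is $1$ and that of the second is $h_{n+1}(y)$. By Lemma \ref{bubble} and (\ref{sign}), each small bubble satisfies
\[
\ip{b_j[a_0^+],b_j[a_0^-]}=g_n(y),\qquad\text{where }g_n(y):=-y_{n+1}h_{n+1}(y).
\]
Let $w$ be an even numbered inner wire of the large bubble. Removing $I_1,\dots,I_{N-1}$ from $(-L_n,L_n)$ leaves $N$ intervals. Choose a point $a_j$ of $w$ over the $j$th one, and let $J_jx=x[a_j]$ for $x\in H$. These maps are isometries. If $x\perp b_j$, then $w$ carries $x$ all the way from $a_j$ to $a_{j+1}$, so $J_{j+1}x=J_jx$. Thus (\ref{adm}) holds, and $K_w=J_N^*J_1$ is $g_n(y)$-admissible.

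The odd numbered inner wires have $K_w=I$. Applying Lemma \ref{bubble} to the large bubble, we see that $h_n(y)$ is a product as in Lemma \ref{switch}, with $g=g_n(y)$. Part (a) of that lemma, used at level $n+1$, gives $|g_n(y)|\geq1-\varepsilon_{n+1}\geq1-\delta_n$. Parts (b) and (c) now say that
\begin{equation}\label{rec}
\begin{split}
\operatorname{Re}g_n(y)\leq0&\ \Longrightarrow\ |h_n(y)-1|\leq\varepsilon_n,\\
|g_n(y)-1|\leq\vareps_{n+1}&\ \Longrightarrow\ |h_n(y)+1|\leq\varepsilon_n.
\end{split}
\end{equation}

Define $s_n(y)=\pm1$ if $h_n(y)$ is within $\varepsilon_n$ of $\pm1$, and $s_n(y)=0$ otherwise. Let $B_n=\{y:s_n(y)\neq0\}$. Changing the sign of $y_{n+1}$ changes the sign of $g_n(y)$. So the first line of (\ref{rec}) shows that $B_n$ has measure at least $\frac12$. The two lines together show that $s_n=y_{n+1}s_{n+1}$ on $B_{n+1}$. By induction,
\[
s_0(y)=y_1y_2\cdots y_n\,s_n(y)\qquad(y\in B_n).
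\]
For $n\geq1$, let $\beta_n\in\Gamma_0$ change only the $n$th sign. It leaves $s_n$ and $B_n$ invariant, so $s_0(\beta_ny)=-s_0(y)\neq0$ on $B_n$. Hence
\[
\int_Y|s_0(\beta_ny)-s_0(y)|\,dy\geq1\qquad\text{for all }n\geq1.
\]
But this integral tends to $0$, because $s_0$ can be approximated in $L^1(Y)$ by functions of finitely many coordinates. This is a contradiction.
\end{proof}

\section{Two-parameter CP-semigroups without dilations}\label{cp}

\subsection{The semigroup}

Let $\Omega=Y\times\R^2$, with the product of Haar and Lebesgue measure. For $\omega=(y,u)$ we write $\omega+t=(y,u+t)$, and we put
\[
F(\omega)=\int^\oplus_{v\geq u}X(u,v)\,dv,\qquad\cK=\int_\Omega^\oplus F(\omega)\,d\omega\subseteq L^2(Y\times\R^2\times\R^2;\cH).
\]
Let $\cD$ be the algebra of decomposable operators on $\cK$. Its center is $\cA=L^\infty(\Omega)$. For $k\in\cA$ we write $k^t(\omega)=k(\omega+t)$.

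For $t\in C$ and almost every $\omega$, define a contraction
\[
W_t(\omega):F(\omega)\to X(u,u+t)\otimes F(\omega+t)
\]
by $(W_t(\omega)\xi)(v)=\Delta^y_{u+t}\xi(v)$ for $v\geq u+t$. Then put
\[
\varphi_t(d)(\omega)=W_t(\omega)^*\big(I\otimes d(\omega+t)\big)W_t(\omega)\qquad(d\in\cD).
\]
By Proposition \ref{sps},
\begin{equation}\label{W}
(I\otimes W_t(\omega+s))W_s(\omega)=(\Delta^y_{u+s}\otimes I)W_{s+t}(\omega).
\end{equation}
Since $\Delta^y_{u+s}$ is an isometry, $\varphi$ is a CP-semigroup on $\cD$.

To see that it is continuous, write $\varphi_t(d)=W_t^*(I\otimes d)W_t$, where the contraction $W_t:\cK\to\cH\otimes\cK$ is given by
\[
(W_t\xi)(y,a,v)=\Delta^y_a\,\xi(y,a-t,v)\qquad(a\leq v).
\]
Suppose $\xi$ takes its values in one summand of $\cH$. On that summand $\Delta_a^y$ is an isometry which does not depend on $t$. So $t\mapsto W_t\xi$ is continuous, by continuity of translations in $L^2$. Such vectors $\xi$ are total in $\cK$, hence $t\mapsto W_t$ is strongly continuous.

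By (\ref{equiv}), $\Gamma$ acts on the sections of $F$, and so on $\cD$, and this action commutes with $\varphi$. Let
\[
\cM=\cD\rtimes\Gamma\subseteq\cD\,\overline\otimes\,\mathcal{B}(\ell^2\Gamma),
\]
with canonical unitaries $\lambda_\gamma$. The maps $\varphi_t\otimes\mathrm{id}$ restrict to a continuous CP-semigroup on $\cM$. We denote it by $\varphi$ as well, so that $\varphi_t(d\lambda_\gamma)=\varphi_t(d)\lambda_\gamma$.

The action of $\Gamma$ on $\Omega$ is free, so comparing Fourier coefficients gives
\begin{equation}\label{relcomm}
\cA'\cap\cM=\cD.
\end{equation}
The action is also ergodic, so $\cM$ is a factor. Let $o(\omega)\in F(\omega)$ be $\vac$ times the $L^2$-normalized indicator function of $[u,u+(0,1)]$. This is a $\Gamma$-invariant section. Hence $e=oo^*\in\cD$ is an invariant projection, with $e\cD e=\cA e$ and $e\cM e\cong\cA\rtimes\Gamma$. The group $\Gamma$ is countable and abelian, and it preserves an infinite nonatomic measure. So $e\cM e$, and with it $\cM$, is an injective $\mathrm{II}_\infty$ factor with separable predual. By \cite{Connes}, $\cM$ is the hyperfinite $\mathrm{II}_\infty$ factor.

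\subsection{From dilations to flip kernels}

\begin{prop}\label{extract}
If the restriction of $\varphi$ to $C\cap\Q^2$ has an E-dilation, then there is an invariant family of flip kernels.
\end{prop}

\begin{proof}
Let $(p,\cR,\theta)$ be an E-dilation. Throughout, $s,t\in C\cap\Q^2$, and $1$ denotes the unit $p$ of $\cM$.

Let $k$ be either a unitary of $\cA$ or one of the $\lambda_\gamma$, and in the second case put $k^t=k$. In both cases $\varphi_t(k)=\varphi_t(1)k^t=k^t\varphi_t(1)$. Expanding $T^*T$ for $T=\theta_t(k)p-\theta_t(p)k^t$, and using (\ref{dil}), we get zero. So
\begin{equation}\label{mult}
\theta_t(k)p=\theta_t(p)k^t.
\end{equation}
By linearity this holds for all $k\in\cA$.

Define
\[
E_t=\{S\in\theta_t(e)\cR e:\ \theta_t(k)S=Sk^t\text{ for all }k\in\cA\}.
\]
For $S,T\in E_t$, the element $S^*T\in e\cM e$ commutes with $\cA$. By (\ref{relcomm}), $S^*T=\ip{S,T}e$ for a unique $\ip{S,T}\in\cA$. For $S\in E_s$ and $S'\in E_t$, put
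\[
S*S'=\theta_s(S')S\in E_{s+t}.
\]
This product is associative. For $S,T\in E_s$ and $S',T'\in E_t$ we have $(S*S')^*(T*T')=S^*\theta_s(\ip{S',T'}e)T$, and therefore
\begin{equation}\label{prod}
\ip{S*S',T*T'}(\omega)=\ip{S,T}(\omega)\,\ip{S',T'}(\omega+s).
\end{equation}

For a bounded measurable section $\xi$ of $F$, let $\hat\xi=\xi o^*\in\cD$. Given two such sections, put
\[
S_t(\xi,\eta)=\theta_t(\hat\eta^*)\hat\xi,\qquad
x_t(\xi,\eta)(\omega)=\big(I\otimes\eta(\omega+t)^*\big)W_t(\omega)\xi(\omega).
\]
Then $S_t(\xi,\eta)\in E_t$ by (\ref{mult}), and $x_t(\xi,\eta)(\omega)\in X(u,u+t)$. We need three identities. The first comes from $S_t(\xi,\eta)^*S_t(\xi',\eta')=\hat\xi^*\varphi_t(\eta\eta'^*)\hat\xi'$, which says that
\begin{equation}\label{one}
\ip{S_t(\xi,\eta),S_t(\xi',\eta')}(\omega)=\ip{x_t(\xi,\eta)(\omega),x_t(\xi',\eta')(\omega)}.
\end{equation}

For the second, let $S_1=S_s(\xi_1,\eta_1)$, $S_2=S_t(\xi_2,\eta_2)$ and $S=S_{s+t}(\xi,\eta)$, and let $x_1,x_2,x$ be the corresponding sections. Two applications of (\ref{dil}) give
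\[
(S_1*S_2)^*S=\hat\xi_1^*\,\theta_s\big(\eta_1\xi_2^*\,\theta_t(\eta_2\eta^*)\big)\,\hat\xi
=\hat\xi_1^*\,\varphi_s\big(\eta_1\xi_2^*\,\varphi_t(\eta_2\eta^*)\big)\,\hat\xi.
\]
Substituting the definition of $\varphi$ and using (\ref{W}), we obtain
\begin{equation}\label{two}
\ip{S_1*S_2,S}(\omega)=\ip{x_1(\omega)\otimes x_2(\omega+s),\Delta^y_{u+s}x(\omega)}.
\end{equation}

For the third, note that $\widehat{\gamma\xi}=\lambda_\gamma\hat\xi\lambda_\gamma^*$, and that $\theta_t(\lambda_\gamma^*)\lambda_\gamma=\theta_t(p)p$ by (\ref{mult}). Hence
\begin{equation}\label{three}
S_t(\gamma\xi,\gamma\eta)=\gamma S_t(\xi,\eta),\qquad\text{where }\gamma S:=\theta_t(\lambda_\gamma)S\lambda_\gamma^*\text{ for }S\in E_t.
\end{equation}
This action respects the product $*$, and $\ip{\gamma S,\gamma T}(\gamma\omega)=\ip{S,T}(\omega)$. By (\ref{equiv}) we also have $x_t(\gamma\xi,\gamma\eta)(\gamma\omega)=\gamma\big(x_t(\xi,\eta)(\omega)\big)$.

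From now on, let $\xi,\eta$ range over a countable $\Gamma$-invariant set of bounded measurable sections which is total in almost every $F(\omega)$. We claim that the vectors $x_t(\xi,\eta)(\omega)$ are total in $X(u,u+t)$ for almost every $\omega$. Let $x\in X(u,u+t)$ lie in one summand of $\cH$. By the last part of Proposition \ref{sps}, if $\chi$ is the indicator function of $[u+t,v']$ with $v'>u+t$ close to $u+t$, then $\chi x\in F(\omega)$ and $W_t(\omega)(\chi x)=x\otimes\chi\vac$. So $x$ is in the closed span of those vectors, which proves the claim.

There are countably many products
\begin{equation}\label{symbols}
S_{t_1}(\xi_1,\eta_1)*\dots*S_{t_j}(\xi_j,\eta_j).
\end{equation}
Fix Borel representatives for their inner products. After removing countably many null sets and their translates under $\Gamma$, we are left with an invariant set $\Omega_0$ of full measure with the following properties. At each $\omega=(y,u)\in\Omega_0$, the point $u$ is generic, the claim holds for all $t$, all the identities above hold for the elements (\ref{symbols}), and $\ip{\cdot,\cdot}(\omega)$ is a positive semidefinite kernel on those among them with a given sum $t=t_1+\dots+t_j$.

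Let $Z^y(u,u+t)$ be the Hilbert space of this kernel. Let $\pi$ be the chain which starts at $u$ and has increments $t_1,\dots,t_j$. By (\ref{prod}), (\ref{one}) and the claim, there is a unique isometry $J_\pi^y:X_\pi\to Z^y(u,u+t)$ which sends
\[
x_{t_1}(\xi_1,\eta_1)(\omega)\dotimes x_{t_j}(\xi_j,\eta_j)(\omega+t_1+\dots+t_{j-1})
\]
to the class of (\ref{symbols}). Put $f^y_{\sigma,\pi}=(J^y_\sigma)^*J^y_\pi$. Then (F1) holds by construction, (F2) follows from (\ref{two}), (F3) from (\ref{prod}), and invariance from (\ref{three}). These operators are measurable, since their matrix coefficients on a countable total family of measurable sections are. Finally, by Fubini's theorem, there is $u_0$ such that $Y_0=\{y:(y,u_0)\in\Omega_0\}$ has full measure. Restricting to $\Lambda=u_0+\Q^2$ gives the required family.
\end{proof}

\subsection{The unital example}

By Theorem \ref{nokernel} and Proposition \ref{extract}, $\varphi$ has no E-dilation. It remains to make it unital. We use a variant of the usual unitalization \cite{BhatSkeide,ShalitSkeide} which keeps the algebra a factor.

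\begin{theorem}\label{main}
There is a continuous semigroup of unital CP-maps on the hyperfinite $\mathrm{II}_\infty$ factor, indexed by $\R_+^2$, which has no E-dilation. Even its restriction to $\Q_+^2$ has no E-dilation.
\end{theorem}

\begin{proof}
Replace $F(\omega)$ by $F(\omega)\oplus\CC$, with $\Gamma$ acting trivially on $\CC$. Let $\widetilde\cD$ and $\widetilde\cM=\widetilde\cD\rtimes\Gamma$ be the resulting algebras. As before, $\widetilde\cM$ is the hyperfinite $\mathrm{II}_\infty$ factor. Put
\[
c_t(\omega)=(\vac^*\otimes I)W_t(\omega):F(\omega)\to F(\omega+t).
\]
The maps $\Delta_a^y$ are isometries taking $\vac$ to $\vac\otimes\vac$, so (\ref{W}) gives $c_{s+t}(\omega)=c_t(\omega+s)c_s(\omega)$. For a bounded section $\xi$ of $F$, write $\xi^t(\omega)=c_t(\omega)^*\xi(\omega+t)$. Define $\widetilde\varphi_t$ on $\widetilde\cD$ by
\[
\widetilde\varphi_t\begin{pmatrix}d&\xi\\ \eta^*&k\end{pmatrix}
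=\begin{pmatrix}\varphi_t(d)&\xi^t\\ (\eta^t)^*&k^t\end{pmatrix}
+\begin{pmatrix}k^t(1-\varphi_t(1))&0\\0&0\end{pmatrix}.
\]
The first term is given by the same formula as $\varphi_t$, with $W_t(\omega)$ extended to the new summand by $1\mapsto\vac\otimes1$. So both terms are normal and completely positive. Using $\varphi_s(kd)=k^s\varphi_s(d)$, one reads off that $\widetilde\varphi$ is a semigroup of unital maps. The extended operators $W_t$ are strongly continuous in $t$, and so are translations and the projections $\varphi_t(1)$, which multiply by the indicator function of $\{v\geq u+t\}$. As $\widetilde\varphi$ commutes with $\Gamma$, it extends as before to a continuous semigroup of unital CP-maps on $\widetilde\cM$.

Suppose $(p,\cR,\theta)$ is an E-dilation of its restriction to $C\cap\Q^2$. Let $q\in\widetilde\cM$ be the projection onto the new summand. The corner $(p-q)\widetilde\cM(p-q)$ is $\cM$, and $\widetilde\varphi$ restricts to $\varphi$ on it. We have $q\theta_t(q)q=q\widetilde\varphi_t(q)q=q$, so $\theta_t(q)\geq q$, and hence $\theta_t(1_\cR-q)\leq1_\cR-q$. Thus $\theta$ restricts to $\cR_0=(1_\cR-q)\cR(1_\cR-q)$. For $x\in\cR_0$, (\ref{dil}) reads
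\[
(p-q)\theta_t(x)(p-q)=\varphi_t\big((p-q)x(p-q)\big).
\]
So $(p-q,\cR_0,\theta)$ is an E-dilation of $\varphi$ over $C\cap\Q^2$. By Proposition \ref{extract}, this contradicts Theorem \ref{nokernel}.
\end{proof}

It follows that Vernik's dilation theorem for acyclic graphs has no analogue for tuples of one-parameter semigroups, as soon as the graph has an edge. One places the two semigroups of Theorem \ref{main} at the ends of that edge, and identity maps at the other vertices.

Our argument depends on the non-type I algebra $\cA\rtimes\Gamma$, which is what forces the flip kernels to be both measurable and invariant. It therefore says nothing about semigroups on $\mathcal{B}(H)$. We do not know whether there is an example with bounded generators, or one on a commutative von Neumann algebra.

\section*{Appendix}

Here we prove Lemma \ref{switch}. The idea is that each factor of $h$ will be close to $1$, with its modulus governed by the Hilbert matrix and its argument governed by the triangular part of that matrix, which is much larger.

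\begin{proof}[Proof of Lemma \ref{switch}]
For $N\geq2$ let
\[
P(g)=\frac1\pi\sum_{l=1}^{N-1}\Big(\frac1l-\frac1N\Big)g^l,\qquad\kappa=\frac{\pi}{P(1)}.
\]
Since $P(1)\to\infty$ as $N\to\infty$, we may fix $N$ so that $e^{2\kappa}-1<\varepsilon/2$. Suppose $|g|\leq1$ and $\operatorname{Re}g\leq0$. Then $|1-g|\geq1$, so the sums $g+\dots+g^l$ have modulus at most $2$. The coefficients of $P$ are positive and decreasing, and summation by parts gives
\begin{equation}\tag{A.1}\label{A1}
|P(g)|\leq2/\pi\qquad(|g|\leq1,\ \operatorname{Re}g\leq0).
\end{equation}
Let $m$ be a large integer and put $\alpha=\sqrt{\kappa/m}$. The constants in all the $O(\cdot)$ terms below depend only on $N$.

Let $e_0,\dots,e_N$ be an orthonormal basis of $H$. Put $b_0=e_0$ and, for $1\leq j\leq N$,
\[
b_j=\cos\alpha\;b_{j-1}+\sin\alpha\;e_j,\qquad e_j'=\cos\alpha\;e_j-\sin\alpha\;b_{j-1}.
\]
By induction, $e_1',\dots,e_j',b_j,e_{j+1},\dots,e_N$ is an orthonormal basis for each $j$. Also $e_j=\cos\alpha\;e_j'+\sin\alpha\;b_j$ and $\|b_j-b_{j-1}\|\leq\alpha$.

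Let $\rho$ be the Hermitian $N\times N$ matrix with
\[
\rho_{jj}=\frac1N,\qquad\rho_{kj}=\frac{\mathrm{i}}{\pi N(k-j)}\quad(k\neq j).
\]
Hilbert's inequality \cite{MV} states that the matrix with zero diagonal and off-diagonal entries $1/(k-j)$ has norm at most $\pi$. Hence $0\leq\rho\leq\frac2NI$. Choose $\chi_1,\dots,\chi_N\in\CC^N$ with $\ip{\chi_k,\chi_j}=\rho_{kj}$, and define the unit vectors
\[
\nu^-=\sum_{j=1}^N\chi_j\otimes e_j,\qquad\nu^+=\sum_{k=1}^N\chi_k\otimes e_k'.
\]

Let $K=J_N^*J_1$ be $g$-admissible, and put $x_j=J_jb_j$ for $1\leq j\leq N$. These are unit vectors, and $|g|\leq1$. The first condition in (\ref{adm}) gives
\[
J_le_j=J_1e_j\quad(l\leq j),\qquad J_le_k'=J_Ne_k'\quad(l\geq k).
\]
For $k\leq j$ it follows that $\ip{e_k',Ke_j}=\ip{J_je_k',J_je_j}$, which is $\cos\alpha$ if $k=j$ and $0$ if $k<j$. For $k>j$ we write
\[
J_1e_j=\cos\alpha\;J_Ne_j'+\sin\alpha\;x_j,\qquad
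J_Ne_k'=\cos\alpha\;J_je_k-\sin\alpha\;J_kb_{k-1}.
\]
Since $J_Ne_k'\perp J_Ne_j'$ and $J_je_k\perp x_j$, we get
\[
\ip{e_k',Ke_j}=-\sin^2\alpha\,\ip{J_kb_{k-1},x_j}=-\alpha^2\ip{x_k,x_j}+O(\alpha^3).
\]
Therefore, with $\Sigma=\sum_{k>j}\rho_{kj}\ip{x_k,x_j}=O(1)$,
\[
\ip{\nu^+,(I\otimes K)\nu^-}=\sum_{k,j}\rho_{kj}\ip{e_k',Ke_j}=1-\alpha^2\big(\tfrac12+\Sigma\big)+O(\alpha^3).
\]

We have two estimates for $\Sigma$. First, $1+2\operatorname{Re}\Sigma=\sum_{k,j}\rho_{kj}\ip{x_k,x_j}\leq2$, because $\rho\leq\frac2NI$. So, for every $g$,
\begin{equation}\tag{A.2}\label{A2}
\operatorname{Re}\Sigma\leq\tfrac12.
\end{equation}
Second, the other condition in (\ref{adm}) gives $\|x_j-gJ_{j+1}b_j\|=\sqrt{1-|g|^2}$. If $|g|\geq1-\delta$, where $0<\delta<1$, then $\|x_j-gx_{j+1}\|\leq\sqrt{2\delta}+\alpha$. By iteration, $\ip{x_k,x_j}=g^{k-j}+O(\sqrt\delta+\alpha)$ for $k>j$. There are $N-l$ pairs with $k-j=l$, so
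\begin{equation}\tag{A.3}\label{A3}
\Sigma=\mathrm{i}P(g)+O(\sqrt\delta+\alpha)\qquad(|g|\geq1-\delta).
\end{equation}

Now let $K_1,\dots,K_m$ be $g$-admissible, and let $\Sigma_0$ be the average of the corresponding numbers $\Sigma$. It also satisfies (\ref{A2}) and (\ref{A3}). Since $m\alpha^2=\kappa$,
\[
h=\exp\big(-\kappa(\tfrac12+\Sigma_0)+O(\alpha)\big).
\]
By (\ref{A2}), $|h|\geq e^{-\kappa}-O(\alpha)$. Under the hypotheses of (b), (\ref{A1}) and (\ref{A3}) give $|h-1|\leq e^{2\kappa}-1+O(\sqrt\delta+\alpha)$. Under the hypothesis of (c) we have $\kappa P(g)=\pi+O(\delta)$, and (\ref{A3}) gives $h=-e^{-\kappa/2}+O(\sqrt\delta+\alpha)$. By the choice of $N$, all three assertions hold once $m$ is large enough and $\delta$ is small enough.
\end{proof}

\end{document}
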